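\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RZ}{\mathbb R\mathcal Z}
\DeclareMathOperator{\link}{lk}

\title[Asphericity of symplectic small covers]{Asphericity of symplectic small covers in dimension four: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Choi's theorem that a four-dimensional small cover with a symplectic form is aspherical.
    The main step reads off from the characteristic map a deck transformation that negates an explicit cohomology class of square zero.
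    The proof computes no cohomology group, meets no exceptional family, and applies to all simplicial $3$-spheres, polytopal or not.
    We also recover the companion theorem on real moment-angle manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{small cover}, in the sense of Davis and Januszkiewicz~\cite{DJ}, is a closed $n$-manifold assembled from $2^n$ copies of a simple polytope according to a mod~$2$ characteristic map.
It is a finite free quotient of the real moment-angle manifold $\RZ_K$ of the dual simplicial sphere $K$, and this description makes sense for non-polytopal spheres as well.
The standard reference is~\cite{BP}.

Ishida~\cite{Ishida} determined which small covers over cubes are symplectic.
Choi~\cite[Corollary~4.8]{Choi} recently proved that a symplectic small cover of dimension four can occur only over a flag sphere, and is therefore aspherical.
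We know of no other proof of this theorem, and our aim is to give a simpler one.

The longest part of Choi's argument concerns a sphere $K$ with a missing triangle.
The cohomology formula of~\cite{Cai,ChoiPark}, Alexander duality and two combinatorial lemmas show that $b_2(\RZ_K)>2$, unless $K$ is dual to the product of a triangle and a polygon.
Outside this family, a signature computation shows that $\RZ_K$ is neither rational nor ruled, and Li's characterization of such manifolds~\cite{Li} gives a contradiction.
Small covers over the exceptional family are then excluded separately.
Missing tetrahedra are treated with a connected-sum formula for $\RZ_K$.

We use none of these steps.
Each missing face spans a homologically nontrivial sphere in $\RZ_K$.
If the small cover is symplectic and $K$ is not flag, the classical vanishing theorems for Seiberg--Witten invariants leave only one possibility: the largest missing faces are triangles, and $b_2^+(\RZ_K)=1$.
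See Proposition~\ref{prop:basic}.
The new step is to expand one column of the characteristic matrix in the basis given by a neighboring facet.
The resulting linear relation is a deck transformation, and it negates a nonzero class pulled back from $\R^3\setminus\{0\}$ by a map of the form
$$
    (x_i,x_j,x_k) \quad\text{or}\quad (x_i,x_j,x_kx_v).
$$
This class has square zero and is orthogonal to the symplectic class, which is impossible when $b_2^+=1$.
See Lemma~\ref{lem:deck} and Theorem~\ref{thm:main}.

The same two maps also give Choi's theorem on symplectic real moment-angle manifolds~\cite[Theorem~4.7]{Choi}, although the main proof no longer passes through it.
See Theorem~\ref{thm:RZ}.

Several ideas are borrowed.
From~\cite{Choi} we keep the plan of working on $\RZ_K$, with a $2$-sphere for a missing triangle and a summand $S^1\times S^3$ for a missing tetrahedron.
For products of polygons, signs of deck transformations are already used as an obstruction in~\cite[Section~5]{Choi} and~\cite[Proposition~4.1]{Choi2}.
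The covering trick in Proposition~\ref{prop:basic} is due to Kotschick, Morgan and Taubes~\cite{KMT}, and the cancellation of local knots in Lemma~\ref{lem:sphere} is due to Fox and Milnor~\cite{FM}.

\section{Preliminaries}

Homology and cohomology have real coefficients.
We put $[m]=\{1,\dots,m\}$ and regard an element of $\Z_2^m$ also as a subset of $[m]$, namely its support.

\subsection{Real moment-angle manifolds and small covers}
Let $K$ be a simplicial $3$-sphere with vertex set $[m]$.
A \emph{missing face} is a minimal subset of $[m]$ that is not a face of $K$.
It has between two and five elements, and is a \emph{missing triangle} if it has three.
The sphere $K$ is \emph{flag} if all its missing faces have two elements.

The \emph{real moment-angle manifold} of $K$ is
$$
    \RZ_K=\bigl\{x\in[-1,1]^m \bigm| \{i : |x_i|<1\}\in K\bigr\}.
$$
This subcomplex of the cube contains all edges of the cube, and each of its vertex links is $K$.
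Hence it is a closed connected PL $4$-manifold.
By definition,
\begin{equation}\label{eq:zero}
    \{i : x_i=0\}\in K \qquad\text{for every } x\in\RZ_K.
\end{equation}
An element $g\in\Z_2^m$ acts on $\RZ_K$ by changing the signs of the coordinates $x_i$ with $i\in g$.

A \emph{characteristic map} is a linear map $\lambda\colon\Z_2^m\to\Z_2^4$ such that the vectors $\lambda(e_i)$, $i\in\sigma$, form a basis for every facet $\sigma$ of $K$.
Its kernel acts freely on $\RZ_K$, and $M=\RZ_K/\ker\lambda$ is the associated \emph{small cover over $K$}.
When $K$ is dual to a simple polytope, these are the small covers of~\cite{DJ}.

As in~\cite{Choi}, smooth structures are those compatible with the PL structures.
In dimension four such a structure exists and is unique up to diffeomorphism, and every closed locally flat PL submanifold is isotopic to a smooth one; see~\cite{HM,Wall}.

\subsection{Symplectic four-manifolds}
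We orient a closed connected symplectic $4$-manifold $(X,\Omega)$ by $\Omega^2$ and denote its intersection form by a dot.
Then $[\Omega]\cdot[\Omega]>0$, so $b_2^+(X)\ge1$.
If $b_2^+(X)=1$, the intersection form is negative definite on the hyperplane $[\Omega]^\perp\subset H^2(X)$.

The following is our only input from gauge theory.

\begin{theorem}\label{thm:SW}
    Let $X$ be a closed connected symplectic $4$-manifold.
    \begin{enumerate}
        \item $X$ is not a smooth connected sum of two manifolds that both have $b_2^+>0$.
        \item If a nonzero class of square zero in $H_2(X)$ is represented by a smoothly embedded sphere, then $b_2^+(X)=1$.
    \end{enumerate}
\end{theorem}

Indeed, Taubes~\cite{Taubes} proved that $X$ has a nonzero Seiberg--Witten invariant if $b_2^+(X)>1$.
On the other hand, when $b_2^+>1$ these invariants vanish for a connected sum as in (1) by~\cite{Witten,Nicolaescu}, and in the presence of a sphere as in (2) by~\cite{FS,MST}.
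No assumption on the fundamental group is needed; see also~\cite[Section~1.1]{Froyshov}.

\section{Basic obstructions from missing faces}

In this section we assume that $\RZ_K$ is symplectic, and in particular oriented.

Let $\omega$ be a missing face of $K$.
Then
$$
    S_\omega=\{x\in\RZ_K \mid x_i=1 \text{ for all } i\notin\omega\}
$$
is the boundary of the cube $[-1,1]^\omega$, a sphere of dimension $|\omega|-1$.
By~\eqref{eq:zero}, the coordinate projection defines a map
$$
    p_\omega\colon\RZ_K\to\R^\omega\setminus\{0\}.
$$
Its restriction to $S_\omega$ is a homotopy equivalence, so $[S_\omega]\ne0$ in $H_{|\omega|-1}(\RZ_K)$.

\begin{lemma}\label{lem:sphere}
    If $|\omega|=3$ or $4$, then $[S_\omega]$ is represented by a smoothly embedded sphere.
    If $|\omega|=3$, then $[S_\omega]\cdot[S_\omega]=0$.
\end{lemma}
\begin{proof}
    For the first assertion, it suffices to find a locally flat PL sphere in the class.
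    If $|\omega|=4$, then $S_\omega$ has codimension one, so it is itself locally flat by Alexander's PL Schoenflies theorem in $S^3$.

    Let $\omega=\{1,2,3\}$, and let $s$ change the sign of $x_1$.
    It acts as a reflection on a $4$-cube of $\RZ_K$ and on a square of $S_\omega$, so it reverses the orientations of both manifolds.
    Hence
    $$
        [S_\omega]\cdot[S_\omega]=-\,s_\ast[S_\omega]\cdot s_\ast[S_\omega]=-[S_\omega]\cdot[S_\omega],
    $$
    which is the second assertion.

    The surface $S_\omega$ is locally flat away from its eight vertices.
    These are the endpoints of its four disjoint edges in the $x_1$-direction.
    A small regular neighborhood $B$ of such an edge is a $4$-ball, and $B\cap S_\omega$ is a disk bounded by the connected sum of the local knots at the two endpoints~\cite{FM}.
    Since $s$ exchanges the endpoints and reverses both orientations, each of these knots is the reversed mirror image of the other.
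    Their sum is therefore slice, and we may replace $B\cap S_\omega$ by a locally flat disk in $B$ with the same boundary.
    Doing so in four disjoint balls gives a locally flat sphere homologous to $S_\omega$.
\end{proof}

\begin{remark}
    The last paragraph is needed only for non-polytopal spheres, in which a missing triangle can be knotted~\cite{Lutz}.
    In that case $S_\omega$ is not locally flat, so the same adjustment is implicitly required in~\cite[Corollary~3.6]{Choi}.

    If $K$ is dual to a polytope $P$ with facet inequalities $\ell_i\ge0$, a smooth sphere can be written down.
    Realize $\RZ_K$ as the smooth manifold of all $x\in\R^m$ with $(x_i^2)_i=(\ell_i(y))_i$ for some $y\in P$.
    For $i\in\omega$, choose $y_i\in P$ such that $\ell_j(y_i)=0$ exactly for $j\in\omega\setminus\{i\}$.
    The points over the convex hull of the $y_i$ with $x_j>0$ for all $j\notin\omega$ form a smooth graph over the ellipsoid $\sum_{i\in\omega}x_i^2/\ell_i(y_i)=1$, and this graph can serve as $S_\omega$.
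\end{remark}

\begin{proposition}\label{prop:basic}
    Suppose that $\RZ_K$ is symplectic and $K$ is not flag.
    Then the largest missing faces of $K$ are triangles, and $b_2^+(\RZ_K)=1$.
\end{proposition}
\begin{proof}
    Let $\omega$ be a missing face of maximal cardinality.
    If $|\omega|=5$, then the connected $4$-manifold $\RZ_K$ equals the $4$-sphere $S_\omega$, contrary to $b_2^+\ge1$.

    If $|\omega|=4$, then Lemma~\ref{lem:sphere} gives a smooth $3$-sphere that is not null-homologous, and so does not separate.
    Thus $\RZ_K\cong Y\#(S^1\times S^3)$ with $b_2^+(Y)=b_2^+(\RZ_K)>0$.
    The connected double cover of $S^1\times S^3$ induces a double cover
    $$
        Y\#Y\#(S^1\times S^3)\cong Y\#\RZ_K
    $$
    of $\RZ_K$.
    This cover is symplectic, contrary to Theorem~\ref{thm:SW}(1).

    Hence $|\omega|=3$, and $b_2^+(\RZ_K)=1$ by Lemma~\ref{lem:sphere} and Theorem~\ref{thm:SW}(2).
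\end{proof}

\section{The flagness obstruction}

\subsection{Small covers}
We begin with two lemmas that involve no symplectic form.
Say that $u\in H^2(\RZ_K)$ has \emph{weight} $I\subset[m]$ if $g^\ast u=(-1)^{|g\cap I|}u$ for all $g\in\Z_2^m$.

\begin{lemma}\label{lem:classes}
    Let $\omega=\{i,j,k\}$ be a missing triangle.
    Then $H^2(\RZ_K)$ contains a nonzero class of square zero and weight $\omega$.
    If $v\notin\omega$ and $\{i,j,v\}\notin K$, then it also contains a nonzero class of square zero and weight $\omega\cup\{v\}$.
\end{lemma}
\begin{proof}
    By~\eqref{eq:zero}, the formulas
    $$
        x\mapsto(x_i,x_j,x_k) \quad\text{and}\quad x\mapsto(x_i,x_j,x_kx_v)
    $$
    define maps $\RZ_K\to\R^3\setminus\{0\}$ under the respective hypotheses.
    Pull back a generator $\theta$ of $H^2(\R^3\setminus\{0\})$.
    The resulting classes are nonzero because both maps agree with $p_\omega$ on $S_\omega$.
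    Their squares vanish because $\theta^2=0$.
    They have the stated weights because changing the sign of one coordinate of $\R^3$ negates $\theta$.
\end{proof}

\begin{lemma}\label{lem:deck}
    Suppose that the largest missing faces of $K$ are triangles, and let $\lambda$ be a characteristic map over $K$.
    Then there are $g\in\ker\lambda$ and a nonzero class $u\in H^2(\RZ_K)$ with $u^2=0$ and $g^\ast u=-u$.
\end{lemma}
\begin{proof}
    Let $\omega=\{1,2,3\}$ be a missing triangle, and choose a facet $\sigma\supset\{2,3\}$.
    Then $1\notin\sigma$.
    Expanding $\lambda(e_1)$ in the basis $\lambda(e_i)$, $i\in\sigma$, gives an element $g\in\ker\lambda$ with
    $$
        1\in g\subset\sigma\cup\{1\}.
    $$
    The vectors $\lambda(e_i)$, $i\in g$, are linearly dependent, so $g$ is not a face.
    It therefore contains a missing face $\tau$, and $1\in\tau$ because $\sigma$ is a face.

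    If $|\tau|=3$, then $|g\cap\tau|=3$, so $g$ negates the class of weight $\tau$ from Lemma~\ref{lem:classes}.

    Otherwise $\tau=\{1,v\}$.
    Then $v\notin\omega$, since $\{1,2\}$ and $\{1,3\}$ are edges, and $\{1,2,v\}\notin K$.
    So Lemma~\ref{lem:classes} gives classes of weights $\omega$ and $\omega\cup\{v\}$.
    Since $v\in g$, the element $g$ acts on them by opposite signs, and hence negates one of them.
\end{proof}

\begin{theorem}[Choi]\label{thm:main}
    Let $M=\RZ_K/\ker\lambda$ be a small cover over a simplicial $3$-sphere $K$.
    If $M$ is symplectic, then $K$ is flag and $M$ is aspherical.
\end{theorem}
\begin{proof}
    Let $\Omega$ be the pullback to $\RZ_K$ of a symplectic form on $M$, and suppose that $K$ is not flag.
    By Proposition~\ref{prop:basic}, we have $b_2^+(\RZ_K)=1$, and we may choose $g$ and $u$ as in Lemma~\ref{lem:deck}.
    The deck transformation $g$ preserves $\Omega$, hence the orientation and the intersection form.
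    Therefore
    $$
        u\cdot[\Omega]=g^\ast u\cdot g^\ast[\Omega]=-u\cdot[\Omega].
    $$
    Thus $u$ is a nonzero class of square zero in the negative definite space $[\Omega]^\perp$, which is absurd.

    So $K$ is flag.
    All vertex links of the cubical complex $\RZ_K$ are then flag, so it is nonpositively curved by Gromov's criterion, and hence aspherical~\cite{Gromov,Davis}.
    The manifold $M$ has the same universal cover.
\end{proof}

\subsection{Real moment-angle manifolds}
The proof of the main theorem is now complete.
We close by deducing the companion statement, in which no characteristic map is given.

\begin{theorem}[Choi]\label{thm:RZ}
    Let $K$ be a non-flag simplicial $3$-sphere such that $\RZ_K$ is symplectic.
    Then $K$ is the join of a $3$-cycle and another cycle, that is, $K$ is dual to the product of a triangle and a polygon.
\end{theorem}
\begin{proof}
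    By Proposition~\ref{prop:basic}, there is a missing triangle $\omega=\{1,2,3\}$, and $b_2^+(\RZ_K)=1$.

    We claim that $e\cup\{v\}\in K$ for every edge $e\subset\omega$ and every $v\notin\omega$.
    If not, Lemma~\ref{lem:classes} gives nonzero classes $u,u'$ of square zero and weights $\omega$, $\omega\cup\{v\}$.
    They are linearly independent because their weights differ.
    Changing the sign of $x_1$ negates both and reverses the orientation of $\RZ_K$, so $u\cdot u'=0$.
    The intersection form thus vanishes on a plane.
    This is impossible, since it is negative definite on a hyperplane.

    Let $\{a,b\}$ be an edge of the cycle $C=\link_K\{1,2\}$, which is disjoint from $\omega$.
    The triangle $\{1,a,b\}$ lies in $\{1,2,a,b\}$ and in one other facet $\{1,a,b,c\}$.
    Suppose that $c\ne3$.
    By the claim, each of $a,b,c$ is adjacent to both $2$ and $3$ in the $2$-sphere $\link_K\{1\}$.
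    Joining $a,b,c$ also to the barycenter of the triangle $\{a,b,c\}$ embeds the nonplanar graph $K_{3,3}$ in this sphere, a contradiction.
    Hence $\{1,3,a,b\}\in K$, and by symmetry $\{2,3,a,b\}\in K$.
    So $K$ contains the $3$-sphere $\partial\omega\ast C$, and must be equal to it.
\end{proof}

\end{document}
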